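\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat{p}}
\newcommand{\dom}{\preccurlyeq}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\begin{document}

\title{Equivalence of a random intersection graph and $G(n,p)$ below $n^3$ features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a random intersection graph $\G(n,m,p)$ with edge probability $\hp\le 1/2$ to be equivalent to $G(n,\hp)$ with respect to monotone properties. Equivalence was known for about $n^3$ or more features. We show that it is decided by the largest feature and may persist down to $m$ of order $n^2/\ln^2 n$. For $\hp>1/2$ we find the threshold up to a constant factor.
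\end{abstract}

{\bfseries keywords:} random intersection graph, equivalence, monotone properties, coupling

\section{Introduction}

The random intersection graph $\G=\G(n,m,p)$ of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS} is built from a set $\V$ of $n$ vertices and a set $\W$ of $m$ features. Every vertex $v$ takes every feature independently with probability $p$, and $W(v)$ is the set of features it has taken. Two vertices are adjacent when they share a feature. Thus $\G$ is the union of the cliques on the sets $V(w)=\{v:w\in W(v)\}$, and a given edge is present with probability
$$\hp=1-(1-p^2)^m.$$
We call $|V(w)|$ the size of the feature $w$.

A basic question is when results about the graph $G(n,\hp)$ with independent edges carry over to $\G$. Fill, Scheinerman and Singer-Cohen \cite{FSS} proved that the models are close in total variation for $m=n^\alpha$, $\alpha>6$. Rybarczyk \cite{R1} proved equivalence for monotone properties for $\alpha\ge3$, except at the threshold for triangles when $\alpha=3$. Her proof couples $\G$ between two graphs with independent edges and nearly equal densities. Later the total variation result was extended to $m\gg n^4$ by Kim, Lee and Na \cite{KLN}, and to $m\gg n^3$ by Brennan, Bresler and Nagaraj \cite{BBN}, with a logarithmic loss when $\hp\to1$. The authors of \cite{BBN} report an independent proof by Bubeck, R\'acz and Richey. They also show that the distance tends to one for $n^2\ll m\ll n^3$ and, for example, constant $\hp$. For $m\ll n^3$ there are one-sided couplings, which give thresholds for connectivity and hamiltonicity \cite{R2,R3}. As far as we know, the general equivalence theorems stop at $n^3$ (see also the account in \cite{RS}).

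We show that for monotone properties the boundary lies elsewhere. A given $k$-set is contained in some $V(w)$ with probability about $mp^k$, and it is a clique of $G(n,\hp)$ with probability $\hp^{\binom k2}$. The ratio of these numbers is roughly $(m\hp^k)^{-(k-2)/2}$. So if features of size $k$ occur and $m\hp^k$ is small, then $\G$ has too many $k$-cliques. Our main theorem says that for $\hp\le1/2$ this is the only obstruction. In particular, for $\hp=1/2$ and $2n^2/\ln^2n\le m\ll n^3$ the models are equivalent for monotone properties, although above $n^2$ features \cite{BBN} separates them in total variation.

The proof has two parts. Features of unusually large size are absorbed by a small increase in the density of a graph with independent edges. Here we compare derivatives along an interpolation, in the spirit of Aizenman and Grimmett \cite{AG}. Cliques are also added to such a graph in \cite{BBN}, where the cost is measured in total variation. Couplings of a random $k$-uniform hypergraph with the cliques of a random graph, for fixed $k$ and restricted densities, are due to Riordan \cite{Ri} and Heckel \cite{He}; we do not use them. Features of typical size are treated by exposing one vertex at a time, as was done for random geometric graphs in \cite{LMSY,BB}. The analysis of one vertex uses the planting argument of \cite{AC} and the cavity method (see \cite{Ta}).

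The results are stated in Section~\ref{SecResult}, and Section~\ref{SecAux} collects auxiliary facts. The couplings are constructed in Section~\ref{SecCoupling}, and the theorems are proved in Section~\ref{SecProofs}. The proof of one lemma is given in the Appendix.

Limits are taken as $n\to\infty$, inequalities are claimed for large $n$, and we pass to subsequences whenever convenient. ``With high probability'' means with probability $1-o(1)$.

\section{Result}\label{SecResult}

We write
$$\rho=1-\hp=e^{-\lambda},\qquad \ell=\ln(1/p),\qquad L=\ln(1/\hp),\qquad \nu_k=m\Pra{\Bin(n,p)\ge k}.$$
So $\nu_k$ is the expected number of features of size at least $k$. Throughout, $m\ge n^\gamma$ for an arbitrary constant $\gamma>0$, and $\lambda\le3\ln n$. For larger $\lambda$ both graphs are complete with high probability. It follows that $p\le n^{-\gamma/3}$, $\hp\le mp^2\le\lambda$ and $\lambda=mp^2(1+O(p^2))$.

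We write $G_1\dom G_2$ if the random graphs can be coupled so that $G_1\subseteq G_2$ with high probability. We call $\G$ and $G(n,\hp)$ \emph{equivalent} if for every constant $\eps\in(0,1)$
\begin{equation}\label{EqDef}
G(n,\hp-\eps\hp\rho)\dom\G\dom G(n,\hp+\eps\hp\rho).
\end{equation}
This gives the transfer of properties considered in \cite{R1}. Namely, let $\mathcal A$ be monotone and suppose that $\Pra{G(n,q)\in\mathcal A}\to a$ for all $q=\hp+o(\hp\rho)$. Then $\Pra{\G\in\mathcal A}\to a$.

For $\eps>0$ with $(1+\eps)\hp<1$, let $k_\eps$ be the least integer $k\ge3$ such that
$$m\hp^k\left((1+\eps)^k-1\right)<1 .$$
Note that $k_\eps$ is nondecreasing in $\eps$.

\begin{tw}\label{TwMain}
Let $\hp\le1/2$. Then $\G$ and $G(n,\hp)$ are equivalent if and only if
\begin{equation}\label{EqC}
\nu_{k_\eps}\to0\quad\text{for every sufficiently small constant }\eps>0 .
\end{equation}
If \eqref{EqC} fails, then the upper coupling in \eqref{EqDef} is ruled out by a property of the form ``there are at least $t$ cliques of size $k$''.
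\end{tw}

In the setting of \cite{FSS,R1} the answer is explicit.

\begin{tw}\label{TwPower}
Let $m=\lfloor n^\alpha\rfloor$, where $\alpha>0$ is a constant.
\begin{itemize}
\item[(i)] For $\alpha>2$ the models are equivalent if and only if
$$\min\left\{m(np)^k,\ \frac1{m\hp^k}\right\}\to0\quad\text{for every integer }3\le k\le\frac{\alpha}{\alpha-2}.$$
\item[(ii)] For $\alpha=2$ they are equivalent if $\hp=o(n^{-4/3})$. If $\hp=\Omega(n^{-4/3})$, they are equivalent if and only if $\hp\ge(e^2-o(1))(\ln\ln n/\ln n)^2$.
\item[(iii)] For $\alpha<2$ and $\hp$ bounded away from one, they are equivalent if and only if $m(np)^3\to0$.
\end{itemize}
\end{tw}

By (i), equivalence fails exactly when $\hp$ lies, up to constant factors, in one of the windows $[n^{-2}m^{1-2/k},m^{-1/k}]$. There are none for $\alpha>3$. For $\alpha=3$ there is only $\hp=\Theta(1/n)$, the exception in \cite{R1}. For $\alpha=5/2$ they are $[n^{-7/6},n^{-5/6}]$, $[n^{-3/4},n^{-5/8}]$ and $\hp=\Theta(n^{-1/2})$.

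\begin{tw}\label{TwSharp}
Let $\hp\le1/2$ and $L=O(\ln\ln n)$. Let $z\in(0,1)$ solve $ze^{1-z}=\hp$. Then the models are equivalent if and only if
$$np\le(2+o(1))\,z\ln n/L .$$
For $\hp=1/2$ this means $m\ge(c_*-o(1))n^2/\ln^2n$, where $c_*=(\ln 2)^3/(4z^2)=1.547\ldots$
\end{tw}

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$.

\begin{tw}\label{TwDense}
Let $\hp\ge1/2$.
\begin{itemize}
\item[(i)] There is an absolute constant $c>0$ such that the models are equivalent if $np\rho\le c\ell$. If $\hp\to1$, then any constant $c<1$ may be taken.
\item[(ii)] They are not equivalent if $np\rho\ge c\ell$ for a constant $c>2$.
\item[(iii)] They are not equivalent if $\hp$ is constant and $np\sim c\ln n$ for a constant $c>2\lambda/h(\hp)$. For $\hp$ close to one this includes cases in which \eqref{EqC} holds.
\end{itemize}
\end{tw}

Part (iii) shows that Theorem~\ref{TwMain} does not extend to all densities. We do not determine the exact constant for $\hp>1/2$. For $\hp\to1$ our two bounds on $np$ differ by a factor of $2$.

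\section{Auxiliary definitions, inequalities and facts}\label{SecAux}

\subsection{Coupling}

The relation $\dom$ is transitive, and it is preserved when the same independent graph is added to both sides. We use Strassen's theorem \cite{St} in the following form.

\begin{fact}\label{FactStrassen}
$G_1\dom G_2$ if and only if $\E f(G_1)\le\E f(G_2)+o(1)$ uniformly over increasing functions $f$ with values in $[0,1]$.
\end{fact}

\subsection{Poisson model}

Let $G[\tau]=G(n,1-e^{-\tau})$. Given weights $\pi_S\ge0$ for $S\subseteq\V$, let $\C(\pi)$ be the union of the cliques on the sets $S$, each taken independently with probability $1-e^{-\pi_S}$. Put $m_\pm=m\pm m^{2/3}$ and
$$\pi^\pm_S=m_\pm p^{|S|}(1-p)^{n-|S|}.$$
As observed in \cite{FSS}, $\C(\pi^\pm)$ is the intersection graph with a Poisson number of features of mean $m_\pm$. Features of different sizes give independent graphs, and those of size two give $G[m_\pm p^2(1-p)^{n-2}]$. Concentration of the Poisson distribution yields the next fact.

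\begin{fact}\label{FactPoisson}
$\C(\pi^-)\dom\G\dom\C(\pi^+)\dom\G(n,\lceil m+2m^{2/3}\rceil,p)$. The same holds if in all four graphs only features of size at most $\kappa$ are kept.
\end{fact}

\subsection{Chernoff's bound}

Let $X$ have the distribution $\Bin(n,p)$ and let $u=np/k\le1$. Then (see Theorem~2.1 in \cite{JLR})
\begin{equation}\label{EqChernoff}
\Pra{X\ge k}\le(ue^{1-u})^k,\qquad \Pra{|X-\E X|\ge t}\le2\exp\left(-\frac{t^2}{2\E X+t}\right).
\end{equation}
With Stirling's formula this gives
\begin{equation}\label{EqStirling}
\nu_k^{1/k}\sim m^{1/k}ue^{1-u}\quad\text{if }k\to\infty\text{ and }k=O(\ln n).
\end{equation}
We also use $\Pra{X\ge\lfloor np\rfloor}\ge1/2$.

\subsection{Consequences of condition (\ref{EqC})}

\begin{fact}\label{FactParam}
Let $\hp\le1/2$ and $\nu_3=\Omega(1)$, and let \eqref{EqC} hold. Fix $\eps\le10^{-3}$ and put $k=k_\eps$, $K=k-1$. Then
\begin{equation}\label{EqParam}
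3\le K=O(\ln n),\qquad m\hp^K\left((1+\eps)^K-1\right)\ge1,\qquad np\le e^2k\,m^{-1/k}.
\end{equation}
If moreover $np=\Omega(1)$, then $\hp=\Omega(1/\ln n)$ and $np\le\hp\ell/L$.
\end{fact}

\begin{proof}
Since $\nu_k\to0$, we have $k\ge4$, and the second inequality follows from the minimality of $k$. In particular $m^{-1/K}\le(1+\eps)\hp$. From $\nu_3\le m(np)^3\le n^3\lambda^{3/2}m^{-1/2}$ we get $m=O(n^6)$, so $K=O(\ln n)$. Also $np<k$, as otherwise $\nu_k\ge m/2$. Hence $1\ge\nu_k\ge m(np/k)^ke^{-2k}$, which completes the proof of \eqref{EqParam}.

Let $np=\Omega(1)$ and $u=np/k$. Then $m^{1/k}=O(k)$, so $k\to\infty$ and $m^{1/k}\sim m^{1/K}$. By \eqref{EqStirling}, $ue^{1-u}\le1.01\hp\le0.505$. Therefore $u\le0.24$, and then $u\le1.01e^{-0.76}\hp\le0.48\hp$. It follows that $\hp=\Omega(1/\ln n)$ and $\ln m\sim2\ell$. Finally $K\le\ln m/(L-\eps)$ gives $k\le2.03\,\ell/L$, so $np=uk\le\hp\ell/L$.
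\end{proof}

\section{Coupling of $\G(n,m,p)$ and $G(n,\hp)$}\label{SecCoupling}

\subsection{Adding cliques to a graph with independent edges}

Fix a linear order of the pairs of vertices. For a pair $e\subseteq S$, let $F(S,e)$ be the set of pairs in $S$ which precede $e$. For $H=G[\tau]$ and $q=1-e^{-\tau}$ define
$$R_{S,e}=q^{-|F(S,e)|}\,\mathbf 1\{F(S,e)\subseteq H\},\qquad Y_e=Y_e(\tau)=\sum_{S\supseteq e}\pi_SR_{S,e}.$$
Note that $\E R_{S,e}=1$.

\begin{lem}\label{LemInterp}
Let $a,b>0$ and let $f$ be increasing with values in $[0,1]$. If $G[a]$ and $\C(\pi)$ are independent, then
$$\E f(G[a]\cup\C(\pi))\le\E f(G[a+b])+\max_{a\le\tau\le a+b}\sum_e\E\,(Y_e(\tau)-b)_+ .$$
\end{lem}

\begin{proof}
Let $\phi(t)=\E f(\C(t\pi)\cup G[a+(1-t)b])$. We need to bound $\phi(1)-\phi(0)$. Fix $t$ and put $\tau=a+(1-t)b$ and $H=G[\tau]$. Let $g(H)$ be the expectation of $f(\C(t\pi)\cup H)$ given $H$, and let $\partial_eg=g(H+e)-g(H-e)\in[0,1]$. Then
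$$\phi'(t)=\sum_S\pi_S\,\E\left[g\left(H\cup\tbinom S2\right)-g(H)\right]-b\sum_e\E[g(H+e)-g(H)].$$
The last expectation equals $(1-q)\E\,\partial_eg$. In the first one, add the pairs of $S$ in order. The graph $H\cup F$ is distributed as $H$ conditioned on $F\subseteq H$. So the step which adds $e$ contributes $(1-q)\E[R_{S,e}\,\partial_eg]$. Therefore
$$\phi'(t)=(1-q)\sum_e\E[(Y_e-b)\,\partial_eg]\le\sum_e\E\,(Y_e-b)_+ .\qquad\qedhere$$
\end{proof}

For a set $J$ of integers, let $\pi^J_S=\pi^+_S\,\mathbf 1\{|S|\in J\}$.

\begin{lem}\label{LemMoment}
Let $\pi=\pi^J$ with $J\subseteq\{3,\dots,k\}$, let $q\ge q_0$, and let $r$ be even. Put
$$t_j=p\,q_0^{-(j+3)/2},\qquad\Delta=\sum_{j=1}^{k-2}\binom{rk}{j}t_j^{\,j}.$$
If $\Delta\le1$, then $\E(Y_e-\E Y_e)^r\le8^rr!\,(m_+p^2)^r\Delta^{r/2}$.
\end{lem}

\begin{proof}
Let $S_1,\dots,S_r$ be independent sets, each consisting of $e$ and of every other vertex with probability $p$. Write $R_i=R_{S_i,e}$. Then
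$$\E(Y_e-\E Y_e)^r=(m_+p^2)^r\,\E\Big[\mathbf 1\{\text{all }|S_i|\in J\}\ \E_H\prod_{i=1}^r(R_i-1)\Big].$$
Join $i$ and $i'$ if $S_i\setminus e$ meets $S_{i'}\setminus e$. If some $i$ is isolated, then $R_i$ is independent of the other factors and the inner expectation vanishes. Otherwise there are at most $r/2$ components. Hence the indices can be reordered so that at least $r/2$ of the numbers
$$j_i=\Big|(S_i\setminus e)\cap\bigcup_{i'<i}S_{i'}\Big|$$
are positive. At most $\binom{j_i+2}2-1=j_i(j_i+3)/2$ pairs of $F(S_i,e)$ lie in earlier sets. Expanding $\prod(R_i+1)$ we obtain
$$\Big|\E_H\prod_i(R_i-1)\Big|\le2^r\prod_iq_0^{-j_i(j_i+3)/2}.$$

Fix the order and the set of indices with $j_i>0$; there are at most $r!\,2^r$ choices. Given earlier sets of size at most $k$, we have $\Pra{j_i=j}\le\binom{rk}jp^j$. Moreover $|S_i|\le k$ forces $j_i\le k-2$. So, integrating out $S_r,\dots,S_1$ in turn, an index with $j_i>0$ contributes a factor at most $\Delta$, and any other index contributes at most $1$.
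\end{proof}

\begin{lem}\label{LemAbsorb}
Let $\hp\le1/2$ and $\nu_3=\Omega(1)$, and let \eqref{EqC} hold. Fix $\eta\in(0,0.01)$ and put $\eps=\eta^3/8$, $K=k_\eps-1$. If $J\subseteq\{3,\dots,K\}$ and $\sum_{S\supseteq e}\pi^J_S=o(\lambda)$, then
$$G[(1+3\eta)\lambda]\cup\C(\pi^J)\dom G[(1+5\eta)\lambda].$$
\end{lem}

\begin{proof}
We apply Lemma~\ref{LemInterp} at most twice, with $b=\eta\lambda$ and $a\ge(1+3\eta)\lambda$. All densities involved are at least $q_0=(1+\eta)\hp$. By \eqref{EqParam}, $p=O(\ln n/n)$ and
$$mq_0^K\ge\frac{(1+\eta)^K}{(1+\eps)^K-1}\ge\max\left\{\eta/\eps,\ e^{\eta K/2}\right\}.$$
Since $p^2\le2q_0/m$, this gives
\begin{equation}\label{EqT}
t_{K-2}\le\min\left\{\eta/2,\ 2e^{-\eta K/4}\right\},\qquad t_j\le p^{(K-2-j)/(K+1)}\quad(0\le j\le K-2).
\end{equation}
The second bound follows from $t_{K-2}\le1$, that is, $q_0^{-1}\le p^{-2/(K+1)}$.

Take $r=50$. We have $\E Y_e\le b/2$, so $(Y_e-b)_+\le(2/b)^{r-1}(Y_e-\E Y_e)^r$. By Lemma~\ref{LemMoment}, the error term in Lemma~\ref{LemInterp} is $O(n^2\Delta^{25})$. It tends to zero whenever $\Delta\le n^{-1/10}$.

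\smallskip\noindent\textbf{Case 1:} $K\ge\ln^{2/3}n$. Take $k=K$. For $1\le j\le K/4$ we have $t_j\le p^{2/3}$, so $(rKt_j)^j\le p^{1/2}$. For $K/4<j\le K-2$ we have
$$(rKt_j)^j\le(2rKe^{-\eta K/4})^{K/4}\le1/n.$$
Hence $\Delta\le n^{-1/10}$, and one application of Lemma~\ref{LemInterp} suffices.

\smallskip\noindent\textbf{Case 2:} $K<\ln^{2/3}n$. Then $np\to0$ by \eqref{EqParam}. For $1\le j\le K-3$, \eqref{EqT} gives $t_j^{\,j}\le p^{(K-3)/(K+1)}\le p^{1/5}$. So for $k=K-1$ we have $\Delta\le2^{rK}p^{1/5}\le n^{-1/10}$. The first application absorbs all sizes smaller than $K$.

In the second application $\pi=\pi^{\{K\}}$. Every summand of $Y_e$ is at most $m_+p^2t_{K-2}^{K-2}\le b$. Therefore
$$b\,(Y_e-b)_+\le\sum_{S\ne S'}\pi_S\pi_{S'}R_{S,e}R_{S',e}.$$
Classify $S'$ by $j=|(S\cap S')\setminus e|\le K-3$. We get
$$\sum_e\E(Y_e-b)_+\le\frac{m_+p^2}{b}\binom K2m_+\Pra{\Bin(n,p)=K}\sum_{j=0}^{K-3}\binom{K-2}j(np)^{K-2-j}t_j^{\,j}.$$
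Since $m\Pra{\Bin(n,p)=K}=O(K\nu_{K+1}/(np))$, the right-hand side is
$$O(\nu_{K+1})\,K^3\left((np)^{K-3}+2^Kp^{1/5}\right)=O(\nu_{K+1})=o(1).$$
The lemma follows by Fact~\ref{FactStrassen}.
\end{proof}

\subsection{Features of typical size}

If $np\to0$, then almost all edges come from features of size two. Otherwise we need the following lemma, which is proved in the Appendix. Let $\G^{\le\kappa}$ be the subgraph of $\G$ formed by the features of size at most $\kappa$.

\begin{lem}\label{LemTypical}
Let $\delta\in(0,1/10]$ be a constant, $\lambda\ge\ell^{-2}$, and let $\kappa=\kappa(n)$ be an integer. Assume that
\begin{itemize}
\item[(a)] $np\rho\,(1+1/\lambda)\le(1-\delta)\ell$,
\item[(b)] $\hp^\kappa\ge p^{1-\delta}$,
\item[(c)] $\Pra{\Bin(n,p)\ge\kappa}\le p^\delta$.
\end{itemize}
Then $G(n,\hp-\rho p^{\delta/20})\dom\G$ and $\G^{\le\kappa}\dom G(n,\hp+\rho p^{\delta/20})$.
\end{lem}

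Under these assumptions $\rho p^{\delta/20}=o(\hp\rho)$.

\subsection{Main coupling lemma}

\begin{lem}\label{LemMain}
If $\hp\le1/2$ and \eqref{EqC} holds, then \eqref{EqDef} holds.
\end{lem}

\begin{proof}
Fix $\eta$, and define $\eps$ and $K$ as in Lemma~\ref{LemAbsorb}. The density of $G[(1+5\eta)\lambda]$ is at most $\hp+10\eta\hp\rho$. So for the upper coupling it is enough to show that $\C(\pi^+)\dom G[(1+5\eta)\lambda]$. By \eqref{EqC}, with high probability $\C(\pi^+)$ has no feature of size greater than $K$.

Let $np\to0$. The features of size two in $\C(\pi^\pm)$ form $G[(1+o(1))\lambda]$. This gives the lower coupling, and also the upper one if $\nu_3\to0$. If $\nu_3=\Omega(1)$, apply Lemma~\ref{LemAbsorb} with $J=\{3,\dots,K\}$. This is allowed because $\sum_{S\supseteq e}\pi^J_S\le m_+p^2\cdot np=o(\lambda)$.

Now let $np=\Omega(1)$. By Fact~\ref{FactParam}, $\hp=\Omega(1/\ln n)$ and $np\le\hp\ell/L$. Put $\kappa=\lfloor0.91\,\ell/L\rfloor$, so that $\kappa\to\infty$ and $\hp^\kappa\ge p^{0.91}$. Since $\lambda\ge\hp/(1-\hp/2)$,
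$$np\rho\,(1+1/\lambda)\le\frac{(1-\hp)(1+\hp/2)}{L}\,\ell\le0.91\,\ell .$$
For the last step, note that $0.91\ln(1/x)-(1-x)(1+x/2)$ decreases on $(0,1/2]$ and is positive at $1/2$. Next, $np/\kappa\le u:=1.1\hp\le0.55$. We have $ue^{1-u}\le\min\{0.87,3\hp\}\le\hp^{c}$ for an absolute constant $c>0$. By \eqref{EqChernoff}, $\Pra{\Bin(n,p)\ge\kappa}\le p^{0.9c}$.

Thus for a small $\delta$ Lemma~\ref{LemTypical} applies, both with $m$ and with $\lceil m+2m^{2/3}\rceil$ features. The first application gives the lower coupling. By the second one and Fact~\ref{FactPoisson},
$$\C(\pi^{\{2,\dots,\kappa\}})\dom G[(1+3\eta)\lambda].$$
The remaining sizes $J=\{\kappa+1,\dots,K\}$ give an independent graph, and
$$\sum_{S\supseteq e}\pi_S^J\le m_+p^2\Pra{\Bin(n,p)\ge\kappa-1}=o(\lambda).$$
Lemma~\ref{LemAbsorb} completes the proof.
\end{proof}

\section{Proof of the theorems}\label{SecProofs}

Let $X_k(G)$ be the number of $k$-cliques in $G$.

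\begin{proof}[Proof of Theorem~\ref{TwMain}]
Sufficiency is Lemma~\ref{LemMain}. Suppose that $\nu_{k_\eps}=\Omega(1)$ along a subsequence, for some $\eps<1/2$. Put $q=(1+\eps/2)\hp$ and $k=\max\{k_\eps,\lfloor np\rfloor\}$. Then $\nu_k=\Omega(1)$ and $m((1+\eps)\hp)^k=O(1)$. We may assume that one of the following holds:
\begin{itemize}
\item[(I)] $\nu_k=\Omega(1)$, $np=O(k)$ and $mq^k\to0$;
\item[(II)] $\nu_k=\Omega(1)$, $k$ is constant, $np\to0$, and $m\hp^k$ has a positive finite limit.
\end{itemize}
Indeed, if $k\to\infty$ we have (I). If $k$ is constant, then $\hp\to0$. In this case, if $np=\Omega(1)$ we get (I) after replacing $k$ by $k+1$, and if $np\to0$ we get (I) or (II).

In $\C(\pi^-)$ let every feature of size at least $k$ mark one of its $k$-subsets, chosen uniformly. The $k$-sets are then marked independently, each with probability $1-e^{-x}$, where $x=(m_-/m)\nu_k/\binom nk\le mp^k\le1$. Every marked set is a clique.

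In case (I), the number of marked sets is binomial with mean at least $\nu_k/2$. By the Paley--Zygmund inequality and Fact~\ref{FactPoisson}, $\Pra{X_k(\G)\ge\nu_k/4}=\Omega(1)$. On the other hand, $\nu_k\ge m\binom nkp^ke^{-O(k)}$ and $p^2\ge\hp/m$. Hence
$$\frac{\E X_k(G(n,q))}{\nu_k}\le e^{O(k)}\frac{q^{\binom k2}}{mp^k}\le e^{O(k)}(mq^k)^{(k-2)/2}\to0 .$$
By Markov's inequality $\Pra{X_k(G(n,q))\ge\nu_k/4}\to0$.

In case (II), let $\mu=\binom nk\hp^{\binom k2}$. The ratio $mp^k/\hp^{\binom k2}$ tends to a constant $\theta>0$, so $\mu=\Theta(\nu_k)=\Omega(1)$. Let $Z$ count the $k$-sets which are marked or are cliques in the graph formed by the features of size two. That graph is $G(n,(1+o(1))\hp)$ and is independent of the marks, so $\E Z\sim(1+\theta)\mu$. Since $\mu=\Omega(1)$, we have $n^j\hp^{\binom j2}=\Omega(1)$ for all $j\le k$. Summing over the overlap of two $k$-sets gives $\E Z^2=O(\mu^2)$. Thus for a large constant $T$,
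$$\E\min\{X_k(\G),T\mu\}\ge(1+\theta/2)\mu .$$
For a small constant $\eta>0$, however, $\E X_k(G(n,(1+\eta)\hp))\le(1+\theta/4)\mu$. So for some $t\le T\mu$ the event $\{X_k\ge t\}$ is more likely in $\G$ than in $G(n,(1+\eta)\hp)$ by at least $\theta/(4T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwDense}]
(i) Apply Lemma~\ref{LemTypical} with $\kappa=\lfloor(1-\delta)\ell/L\rfloor$, so that (b) holds. Since $L\le\rho/\hp$, we have $\kappa\ge(1-\delta-o(1))\hp\ell/\rho$.

First take $\delta=1/20$. Then $\kappa\ge0.45\,\ell/\rho\ge0.9\ell$. If $c$ is small, then (a) holds, and by \eqref{EqChernoff}
$$\Pra{\Bin(n,p)\ge\kappa}\le(7c)^{0.9\ell}\le p^4.$$
If $\hp\to1$ and $c<1$, take $\delta$ with $c<1-2\delta$. Then (a) holds again, and the same probability is $e^{-\Omega(\ell/\rho)}\le p^4$. In both cases (c) holds. Since $m\le p^{-3}$, we also have $\G^{\le\kappa}=\G$ with high probability.

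(ii) Fix a small $\eps>0$, and put $q=\hp+\eps\hp\rho$ and $k=\lfloor(1-\eps)np\rfloor$. With high probability the first feature has size at least $k$. We have $\ln(1/q)\ge(1-\eps)\rho$ and $\ln(en/k)=\ell+O(1)$. As $c>2$,
$$\E X_k(G(n,q))\le\left(\frac{en}k\,q^{(k-1)/2}\right)^k\to0 .$$

(iii) Fix a small $\eta>0$. Let $\mathcal B$ be the family of graphs which have at least $(\hp-\eta)\binom n2$ edges and arise from at most $(1+\eta)nmp$ vertex--feature incidences. Disjoint pairs are edges of $\G$ independently, so by Chebyshev's inequality $\G\in\mathcal B$ with high probability. Counting sets of incidences gives
$$\ln|\mathcal B|\le(1+\eta+o(1))nmp\,\ell=(1+\eta+o(1))\lambda n^2/c .$$
Let $q=\hp+\eta$. With high probability $G(n,q)$ has $(q+o(1))\binom n2$ edges, and each such graph has probability $\exp(-(h(q)+o(1))\binom n2)$. If it contains a member of $\mathcal B$, then it arises from that member by adding at most $3\eta\binom n2$ edges. So $G(n,q)$ contains a member of $\mathcal B$ with probability at most
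$$o(1)+|\mathcal B|\exp\left((h(3\eta)-h(q)+o(1))\tbinom n2\right).$$
This tends to zero for small $\eta$.

For a large constant $\lambda$ we have $h(\hp)=\rho(\lambda+1+O(\rho))$. Hence $c=2e^\lambda(1-1/(2\lambda))$ exceeds $2\lambda/h(\hp)$. By \eqref{EqChernoff}, $\nu_k\to0$ for $k\ge(c+4\sqrt c)\ln n$. Meanwhile $k_\eps\ge(2-o(1))\ln n/L$ and $2/L=2e^\lambda-O(1)>c+4\sqrt c$. So \eqref{EqC} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwSharp}]
If $m\ge n^7$, then $\nu_3\to0$ and the stated inequality holds. Otherwise $\ln m=\Theta(\ln n)$, and $k=k_\eps$ satisfies
$$k\sim\frac{\ln m}{L-\ln(1+\eps)},\qquad m^{-1/k}\sim(1+\eps)\hp .$$
If $np\ge k$, then $\nu_k\ge m/2$. If $u=np/k<1$, then \eqref{EqStirling} gives $\nu_k^{1/k}\sim ue^{1-u}/((1+\eps)\hp)$. The function $ue^{1-u}$ increases on $(0,1)$, and $z\le0.24$. Letting $\eps$ decrease to zero, we see that \eqref{EqC} is equivalent to
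$$np\le(1+o(1))z\ln m/L .$$
If $np=n^{o(1)}$, then $\ln m\sim2\ln n$, so this is the stated inequality. If $np\le n^{-c}$ for a constant $c>0$, both inequalities hold, and if $np\ge n^c$, both fail. For $\hp=1/2$ use $m\sim\lambda/p^2$ and $z=0.23196\ldots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwPower}]
For $\hp\ge1/2$ all three parts follow from Theorem~\ref{TwDense}. Let $\hp\le1/2$.

(i) Here $np\le n^{1-\alpha/2}$. So $\nu_k=\Theta(m(np)^k)$ for constant $k$, and this tends to zero when $k$ is large. Hence \eqref{EqC} fails if and only if, along a subsequence, $m(np)^k=\Omega(1)$ and $m\hp^k=O(1)$ for some constant $k\ge3$. Together these two conditions imply $n^{-2}m^{1-2/k}=O(m^{-1/k})$, that is, $k\le\alpha/(\alpha-2)$.

(ii), (iii) If $m(np)^3\to0$, then $\nu_3\to0$ and \eqref{EqC} holds. For $\alpha=2$ this is the case $\hp=o(n^{-4/3})$. Now let $m(np)^3=\Omega(1)$, so that $\nu_3=\Omega(1)$, and suppose that \eqref{EqC} holds. By \eqref{EqParam},
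$$m^{-1/K}\le2\hp\le2mp^2\le2e^4k^2m^{1-2/k}n^{-2}.$$
Since $2/k-1/K\ge1/(2k)$, we obtain $n^2m^{1/(2k)}=O(m\ln^2n)$. This is impossible for $\alpha<2$.

For $\alpha=2$ it gives $L=O(\ln\ln n)$, which also follows from the condition in (ii). So Theorem~\ref{TwSharp} decides this case. Its inequality holds if $\hp=\Omega(1)$. If $\hp\to0$, then $np\sim\sqrt{\hp}$ and $z\sim\hp/e$. The inequality becomes $\sqrt{\hp}/L\ge(e-o(1))/(2\ln n)$, which is the condition in (ii).
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{LemTypical}. Put $\beta=\delta/10$. The numbers $\lambda$, $1/\lambda$ and $1/\hp$ are $O(\ell^2)$, and $n$, $m$ and $1/\rho$ are bounded by powers of $1/p$. By (a), $n\rho\le\ell/p$. An event is \emph{negligible} if its probability is $O(\exp(-p^{-c}))$ for a constant $c>0$. Such a bound survives multiplication by any power of $1/p$.

We first study the neighbourhood of one vertex. Let $N<n$, and let $m'\le m$ with $m'=m(1-O(p^\delta))$. A \emph{$p$-random} set contains each element independently with probability $p$. Let $V_1,\dots,V_{m'}$ be independent $p$-random subsets of $[N]$, each conditioned to have at most $\kappa$ elements. Let $W$ be an independent $p$-random subset of $[m']$. Put $y_u=1$ if $u\in\bigcup_{w\in W}V_w$, and $y_u=0$ otherwise.

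For $I\subseteq[N]$, let $\F_I$ be generated by all the sets $V_w$ and by $y_I=(y_u)_{u\in I}$. For $u\notin I$ let
$$\psi(u,I)=\Pra{y_u=0\mid\F_I}.$$
All estimates below are uniform in $N$, $m'$, $I$ and $u$.

Call $A\subseteq[m']$ \emph{typical} if $\big|p|A|-\lambda\big|\le p^{5\beta}$. For such a set
\begin{equation}\label{EqTyp}
(1-p)^{|A|}=\rho\,(1+O(p^{5\beta})).
\end{equation}
By \eqref{EqChernoff}, $W$ is typical except with probability $O(\xi)$, where $\xi=\exp(-p^{-1/2})$. Put $j_0=p^{-1+2\beta}$.

\begin{claim}\label{Cl1}
Let $W'$ be distributed as $W$ given $\F_I$, and conditionally independent of $W$. Then $\Pra{|W\cap W'|\ge j_0}=O(\xi)$.
\end{claim}

\begin{proof}
Let $y(A)\in\{0,1\}^I$ be the value of $y_I$ when $W=A$. Let $\Pr^*$ denote the distribution in which the sets $V_w$ are not conditioned. Let $A,A'$ be typical, and let $\mathcal E$ be an event depending only on the sets $V_w$ with $w\in A\cup A'$. By (c),
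\begin{equation}\label{EqUncond}
\Pr\{\mathcal E\}\le(1-p^\delta)^{-|A\cup A'|}\,{\Pr}^*\{\mathcal E\}\le\exp\left(O(\ell p^{-1+10\beta})\right){\Pr}^*\{\mathcal E\}.
\end{equation}

Call $y\in\{0,1\}^I$ typical if its number $n_0$ of zeros satisfies $\big|n_0-|I|\rho\big|\le p^{-1+3\beta}$. Under $\Pr^*$ the coordinates of $y(A)$ are independent. By \eqref{EqChernoff} and \eqref{EqTyp}, $y(A)$ is typical except with $\Pr^*$-probability $\exp(-p^{-1+7\beta})$. So by \eqref{EqUncond}, $y_I$ is typical except with probability $O(\xi)$.

Let $Z(y)=\Pra{y_I=y\mid V_1,\dots,V_{m'}}$ and $\mu(y)=\rho^{n_0}\hp^{|I|-n_0}$. Since $\mu$ is a probability measure, $\Pra{Z(y_I)\le\xi\mu(y_I)}\le\xi$. Given the sets $V_w$, the triple $(W,W',y_I)$ equals $(A,A',y)$ with probability
$$\Pra{W=A}\Pra{W=A'}\,\mathbf 1\{y(A)=y(A')=y\}/Z(y).$$
Consequently the probability in the claim is at most
\begin{equation}\label{EqSum}
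O(\xi)+\xi^{-1}\sum_{A,A'}\Pra{W=A}\Pra{W=A'}\sum_y\frac{\Pra{y(A)=y(A')=y}}{\mu(y)} ,
\end{equation}
where $A,A',y$ are typical and $j=|A\cap A'|\ge j_0$.

We estimate the inner sum under $\Pr^*$. Put $a=(1-p)^{|A|}$, $a'=(1-p)^{|A'|}$ and $g=(1-p)^{-j}$. Given that a coordinate of $y(A)$ is $0$, the same coordinate of $y(A')$ is $0$ with probability
$$a'g=\rho\exp\left(pj+O(p^{5\beta})\right).$$
By convexity, $g-1\le(j/|A|)(1-a)/a$. So given that a coordinate of $y(A)$ is $1$, the same coordinate of $y(A')$ is $1$ with probability
$$1-a'+\frac{aa'(g-1)}{1-a}\le1-a'+\frac{a'j}{|A|}\le\hp\exp\left((1+o(1))\frac{\rho pj}{\lambda\hp}+O\left(\frac{\rho p^{5\beta}}{\hp}\right)\right).$$
A typical $y$ has at most $n\rho+p^{-1+3\beta}$ zeros and at most $n\hp+p^{-1+3\beta}$ ones. Using $n\rho\le\ell/p$, $j\ge j_0$ and (a), we get
$$\frac{\Pr^*\{y(A')=y\mid y(A)=y\}}{\mu(y)}\le\exp\big((1+o(1))np\rho(1+1/\lambda)j+o(j)\big)\le e^{(1-\delta+o(1))\ell j}.$$
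The same bound therefore holds for the inner sum under $\Pr^*$.

Both $\xi^{-1}$ and the factor in \eqref{EqUncond} are $e^{o(j)}$. Two independent $p$-random subsets of $[m']$ share $j$ elements with probability at most $(e\lambda/j)^j\le e^{-(1-2\beta-o(1))\ell j}$. Hence the second term of \eqref{EqSum} is at most $\sum_{j\ge j_0}e^{-(8\beta-o(1))\ell j}\le\xi$.
\end{proof}

For $u\notin I$, let $D=\{w:u\in V_w\}$, and let $\F^-$ be generated by $y_I$ and the sets $V_w\setminus\{u\}$. Given $\F^-$, the set $D$ is independent of $W$ and is a $p$-random subset of
$$U=\{w:|V_w\setminus\{u\}|<\kappa\}.$$
Thus $\psi(u,I)=\Psi(D)$, where for a fixed set $B$ we put
$$\Psi(B)=\Pra{W\cap B=\emptyset\mid\F^-}=\Pra{W\cap B=\emptyset\mid\F_I}.$$

\begin{claim}\label{Cl2}
The event $\psi(u,I)>\rho(1+p^{\beta/2})$ is negligible.
\end{claim}

\begin{proof}
Let $r=\lceil p^{-\beta}\rceil$, and let $W^1,\dots,W^r$ be conditionally independent copies of $W$ given $\F^-$. Then
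$$\E\,\psi(u,I)^r=\E\,(1-p)^{|U\cap(W^1\cup\dots\cup W^r)|}.$$
By (c), $|W\setminus U|$ is binomial with mean $O(\ell p^{-1+\delta})=o(j_0)$. So it is at most $j_0$ except with probability $O(\xi)$. By Claim~\ref{Cl1}, except with probability $O(r^2\xi)$ the exponent above is at least $r(\lambda-p^{5\beta})/p-r^2j_0$. Therefore
$$\E\,\psi(u,I)^r\le\rho^r\exp\left(rp^{5\beta}+r^2p^{2\beta}\right)+O(r^2\xi)=O(\rho^r).$$
By Markov's inequality the event has probability $O((1+p^{\beta/2})^{-r})$, which is negligible.
\end{proof}

\begin{claim}\label{Cl3}
For each $w$, the event $\Pra{w\in W\mid\F_I}>p^{5\beta}$ is negligible.
\end{claim}

\begin{proof}
Condition on $V_w$ and write $A=V_w\cap I=\{u_1,\dots,u_s\}$, where $s\le\kappa$. Let $\Pr^-$ refer to the model with the feature $w$ deleted. The vector $y_{I\setminus A}$ is the same in both models. Put
$$\Pi={\Pr}^-\{y_{u_1}=\dots=y_{u_s}=1\mid\F_{I\setminus A}\}.$$
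By Bayes' formula, $\Pra{w\in W\mid\F_I}\le p/((1-p)\Pi)$.

Let $q=1-\rho(1+p^{\beta/2})$. By (b), $\kappa\rho\le\kappa L\le\ell$, and so $q^\kappa\ge(1-o(1))p^{1-\delta}$. It is therefore enough to show that $\Pi<q^s$ is negligible.

Write $\Pi$ as the product over $i$ of the conditional probabilities that $y_{u_i}=1$, given $\F_{I\setminus A}$ and $y_{u_1}=\dots=y_{u_{i-1}}=1$. If $\Pi<q^s$, there is a first index $i$ at which this factor is smaller than $q$. Given $\F_{I\setminus A}$, the event $y_{u_1}=\dots=y_{u_{i-1}}=1$ then has $\Pr^-$-probability at least $q^\kappa\ge p$. Hence
$$p\Pra{\Pi<q^s}\le\sum_{i=1}^s{\Pr}^-\left\{\psi\big(u_i,(I\setminus A)\cup\{u_1,\dots,u_{i-1}\}\big)>1-q\right\}.$$
Now apply Claim~\ref{Cl2} with $m'-1$ features.
\end{proof}

\begin{claim}\label{Cl4}
The event $\psi(u,I)<\rho(1-2p^\beta)$ is negligible.
\end{claim}

\begin{proof}
The function $\Psi$ is decreasing. So we may replace $D$ by a $p$-random subset of $[m']$, independent of everything else. Condition on $|D|=d$, where we may assume $|pd-\lambda|\le p^{5\beta}$. List $D$ in random order as $w_1,\dots,w_d$.

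Let $P_i$ be the distribution of $W$ given $\F_I$, the features $w_1,\dots,w_{i-1}$, and the event that none of them is in $W$. Put
$$x_i=P_i\{w_i\in W\},\qquad\Pi_i=\prod_{j<i}(1-x_j).$$
Then $\Pi_i=\Psi(\{w_1,\dots,w_{i-1}\})$. In particular $\Psi(D)=\Pi_{d+1}$.

Call step $i$ \emph{bad} if $\max_wP_i\{w\in W\}>p^{5\beta}$, or if the mean of $|W|$ under $P_i$ exceeds $(\lambda+2p^{5\beta})/p$. We have
$$\Pra{i\text{ is bad},\ \Pi_i\ge\rho/2}\le\frac2\rho\,\E[\Pi_i\mathbf 1\{i\text{ is bad}\}]\le\frac2\rho\Pra{i\text{ is bad}\mid w_1,\dots,w_{i-1}\notin W}.$$
The last probability refers to the model with $m'-i+1$ features. There the first kind of bad step is negligible by Claim~\ref{Cl3}. The second kind is negligible by Markov's inequality, since $\E[|W|\mathbf 1\{W\text{ is not typical}\}]=O(m\xi)$. So the event on the left is negligible.

Let $T$ be the first $i\le d$ such that $\Pi_i<\rho/2$ or $i$ is bad, and let $T=d+1$ if there is none. The event $\{i<T\}$ is determined by $\F_I$ and $w_1,\dots,w_{i-1}$. On this event $0\le x_i\le p^{5\beta}$. Since $w_i$ is uniform among the remaining features, the conditional mean of $x_i$ is at most $(\lambda+2p^{5\beta})/(p(m'-d))$. The sum of these $d$ bounds is $\lambda+O(p^{5\beta})$.

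Put $\theta=p^{-2\beta}$. Using $e^t\le1+t+t^2$ for $0\le t\le1$ at each step, we obtain
$$\E\exp\Big(\theta\sum_{i<T}x_i\Big)\le\exp\left(\theta(1+p^{3\beta})(\lambda+O(p^{5\beta}))\right)=O(e^{\theta\lambda}).$$
So $\sum_{i<T}x_i>\lambda+p^\beta$ is negligible. Outside this event,
$$\Pi_T\ge\exp\left(-(1+p^{5\beta})(\lambda+p^\beta)\right)\ge\rho(1-2p^\beta)>\rho/2 .$$
Then either $T=d+1$, which is what we want, or $T$ is a bad step with $\Pi_T\ge\rho/2$, which is negligible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemTypical}]
Let $\V=[n]$. Define a graph $\G'$ by joining $u<v$ if they share a feature $w$ with $|V(w)\cap[v-1]|\le\kappa$. Then $\G^{\le\kappa}\subseteq\G'\subseteq\G$.

Expose the pairs $uv$, $u<v$, in order of $v$ and then of $u$. Let $Q_{uv}$ be the conditional probability that $uv\in\G'$, given $W(1),\dots,W(v-1)$ and the status of the pairs $u'v$ with $u'<u$. This information determines the status of all earlier pairs.

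By (c) and \eqref{EqChernoff}, outside a negligible event at least $m(1-2p^\delta)$ features satisfy $|V(w)\cap[v-1]|\le\kappa$. Given the set of these features, we are in the model above with $N=v-1$, and $1-Q_{uv}=\psi(u,[u-1])$. By Claims~\ref{Cl2} and~\ref{Cl4}, with high probability
\begin{equation}\label{EqQ}
|Q_{uv}-\hp|\le\rho p^{\beta/2}\quad\text{for all }u<v .
\end{equation}

Using additional randomness, choose $\zeta_{uv}$ uniformly from $[0,Q_{uv}]$ if $uv\in\G'$, and uniformly from $(Q_{uv},1]$ otherwise. Conditionally on the past, each $\zeta_{uv}$ is uniform on $[0,1]$. So these variables are independent. The graphs $\{uv:\zeta_{uv}\le\hp\pm\rho p^{\beta/2}\}$ have independent edges, and on the event \eqref{EqQ} the graph $\G'$ lies between them. Since $\beta/2=\delta/20$, the lemma follows.
\end{proof}

\end{document}
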